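\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\Dsl}{D\!\!\!\!/\,}
\newcommand{\Kb}{\overline{K}{}^{0}}
\begin{document}

\title{Curvature Induced CP Violation in Schwarzschild and Kerr Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutral kaon mixing in a gravitational field is analyzed in covariant field theory. The observed $CP$ violation has been attributed to the coupling of quark zitterbewegung to the Schwarzschild field of the earth. We show that the equation on which this proposal rests allows an effect of at most about $10^{-17}$. In a $CP$ conserving field theory, the effect on mixing is exactly zero in every spherically symmetric spacetime, and zero at first order in any weak field. A nonzero effect does exist near a rotating body. We find all the leading local curvature couplings and evaluate them along arbitrary timelike Kerr geodesics. The leading $CPT$ violating coefficient is then calculated in the Standard Model with massive neutrinos. It comes from the polarization of the neutrino vacuum, and gives a $K^{0}$--$\Kb$ mass difference proportional to the proper time derivative of the Pontryagin density. For the earth and neutrino masses near $0.01$ eV, the resulting violation parameter is of order $10^{-113}$.
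\end{abstract}
\maketitle

\section{Introduction}

Neutral kaons were used as a probe of gravity by Good \cite{good} three years before the decay $K_{L}\rightarrow 2\pi$ was observed \cite{ccft}. Long range fields were among the first explanations offered for that decay \cite{bp}. The accepted explanation is now the phase of the Cabibbo-Kobayashi-Maskawa (CKM) matrix, but a numerical coincidence has kept the gravitational one alive. Fischbach noticed that $mg\hbar/\Delta m^{2}c^{3}$, formed from the kaon mass $m$, the $K_{L}$--$K_{S}$ splitting $\Delta m$ and the terrestrial acceleration $g$, is close to the measured parameter $\varepsilon$ \cite{fisch}. The same combination appears in antigravity models \cite{cr} and motivates proposals to measure $\varepsilon$ away from the earth \cite{snow}.

Rax has argued that this combination follows from ordinary gravity, first with a Schwarzschild metric \cite{rax1} and then with a Newtonian potential \cite{rax2}. He starts from a $CP$ symmetric Lee-Oehme-Yang (LOY) model \cite{loy} and couples the internal quark motion to the field. He obtains a $CPT$ violating, $T$ conserving parameter $\kappa=1.7\times10^{-3}$. Reference \cite{rax1} leaves the Kerr and Robertson-Walker metrics as open problems, and expects that rotation will only change the surface gravity in the formula.

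The general question is how much $CP$ violation a metric induces when the interactions themselves conserve $CP$. Several lines of work bear on it. The Standard-Model Extension describes $CPT$ violation in mesons by background coefficients, which are left free \cite{kost,lr}. Curvature couplings of spinless bodies have been classified in the theory of tides \cite{bdf,hh}. Couplings between currents and curvature gradients were proposed for baryogenesis \cite{dav}, and can be generated by loops in the presence of $CP$ phases \cite{ms}. Macroscopic effects of the gravitational chiral anomaly were studied in \cite{dkz}, and energy shifts caused by a current of real neutrinos in \cite{stod}. We borrow from each of these. We know of no earlier calculation of the meson-antimeson splitting that vacuum curvature induces in the Standard Model.

Section II bounds the solutions of the zitterbewegung model, and section III gives the exact results for a Schwarzschild spacetime. The curvature couplings are classified and evaluated for the Kerr metric in section IV. The neutrino vacuum current is obtained in section V and converted into a mass difference in section VI. Section VII treats the $2\pi$ decays and section VIII concludes.

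Three results are established. ({\it i}) A spherically symmetric metric induces no $CP$ violation in mixing, at any order in Newton's constant $G_{N}$, and no weak field induces any at first order. This disproves the main claim of \cite{rax1,rax2}. ({\it ii}) In empty curved space the leading local violation is described by three couplings, given in Eq.~(\ref{class}). ({\it iii}) Around a rotating body a $CPT$ violating, $T$ conserving term is present, and its leading value is Eq.~(\ref{main}), which has no adjustable hadronic parameter. We set $\hbar=c=1$.

\section{First order and second order descriptions}

In the basis $(K^{0},\Kb)$ the amplitudes obey $i\dot{\psi}=H\psi$, where the dot is the derivative with respect to the proper time $\tau$ and
\begin{equation}
H=h_{0}+h_{1}\sigma_{1}+h_{2}\sigma_{2}+h_{3}\sigma_{3}. \label{H}
\end{equation}
The $h_{k}$ are complex, so decay is included from the start. We take $CP=\sigma_{1}$, with eigenstates $K_{1,2}=(K^{0}\pm\Kb)/\sqrt{2}$. The term $h_{2}$ violates $CP$ and $T$, and the term $h_{3}$ violates $CP$ and $CPT$.

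When both vanish, the eigenvalues of $K_{2}$ and $K_{1}$ differ by $\Delta\lambda=\Delta m+i\Delta\Gamma/2$, with $\Delta m=3.48\times10^{-15}$ GeV and $\Delta\Gamma=\Gamma_{S}-\Gamma_{L}=7.34\times10^{-15}$ GeV \cite{pdg}. When they are small and slowly varying, the long-lived state is $K_{2}+\eta K_{1}$ with
\begin{equation}
\eta=\frac{h_{3}+ih_{2}}{\Delta\lambda}. \label{eta}
\end{equation}
Experiment gives $|\eta|\simeq|\varepsilon|=2.23\times10^{-3}$.

The starting point of \cite{rax1} is
\begin{equation}
i\dot{\psi}=[H_{0}+W(\tau)]\psi,\qquad W=2mg\,\widehat{x}(\tau). \label{rax}
\end{equation}
Here $H_{0}$ conserves $CP$, and $\widehat{x}$ is the matrix of the vertical quark position. Confinement gives $\|\widehat{x}\|\leq x_{0}$, with $x_{0}$ of the order of $\lambda_{C}=1/m$. Reference \cite{rax2} has the same equation without the factor $2$.

We make no other assumption on $\widehat{x}$. It may oscillate arbitrarily fast and need not be Hermitian, so any sign prescription for antiparticles is covered.

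Let $\eta(\tau)$ be the ratio of the $K_{1}$ and $K_{2}$ amplitudes. With $W_{ab}=\langle K_{a}|W|K_{b}\rangle$, Eq.~(\ref{rax}) gives exactly
\begin{equation}
i\dot{\eta}=-\Delta\lambda\,\eta+W_{12}+(W_{11}-W_{22})\eta-W_{21}\eta^{2}. \label{ric}
\end{equation}
Since $|W_{ab}|\leq w\equiv2mgx_{0}$, it follows that
\begin{equation}
\frac{d|\eta|}{d\tau}\leq-\frac{\Delta\Gamma}{2}|\eta|+w\,(1+|\eta|)^{2}.
\end{equation}
For $w<\Delta\Gamma/8$ the right hand side has two roots, $\eta_{*}<1$ and $1/\eta_{*}$, and is negative between them. An initial $K_{2}$ therefore has $|\eta|\leq\eta_{*}$ at all times. An initial $K^{0}$ or $\Kb$, for which $|\eta|=1$, has $\limsup|\eta|\leq\eta_{*}$. Up to relative corrections of order $w/\Delta\Gamma$,
\begin{equation}
\eta_{*}=\frac{4mgx_{0}}{\Delta\Gamma}=1.2\times10^{-17}\,\frac{x_{0}}{\lambda_{C}}. \label{bound}
\end{equation}

The bound is sharp at this order. For $W_{12}=W_{21}^{*}=we^{i\Delta m\tau}$ and $W_{11}=W_{22}=0$, the substitution $\eta=-iye^{i\Delta m\tau}$ turns (\ref{ric}) into $\dot{y}=-\Delta\Gamma y/2+w(1+y^{2})$, whose stable point is $y\simeq2w/\Delta\Gamma$. Even this resonant motion would need an amplitude $x_{0}\simeq8$ cm to reproduce $\varepsilon$.

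The much larger value in \cite{rax1} is obtained from the iterated equation
\begin{equation}
-\ddot{\psi}=\left[(H_{0}+W)^{2}+i\dot{W}\right]\psi. \label{iter}
\end{equation}
There $W$ is dropped because $\widehat{x}$ is bounded, while $d\widehat{x}/d\tau$ is set equal to the constant $\sigma_{1}$. These two conditions become incompatible after a time $2x_{0}\sim10^{-24}$ s. Furthermore $\sigma_{1}$ commutes with $CP$, so the truncated equation still conserves $CP$. The term $h_{3}$ appears only when one diagonal sign is reversed on returning to a first order equation, which is then no longer equivalent to (\ref{rax}).

Nor can decay turn that term into a $T$ violation. A constant $H$ with $h_{2}=0$ is a symmetric matrix whatever the widths, and so is $e^{-iH\tau}$. The probabilities of $K^{0}\rightarrow\Kb$ and $\Kb\rightarrow K^{0}$ are then equal \cite{kabir}, whereas CPLEAR found them to differ \cite{cplear}.

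\section{Kaon propagation in a Schwarzschild spacetime}

We now leave the two-state model. Matter is described by a local, generally covariant Lagrangian on a fixed spacetime, and the source acts only through the metric. This excludes antigravity forces and regeneration in matter.

We call the theory $CP$ conserving if its action is unchanged by charge conjugation combined with a reversal of spatial orientation. The Standard Model with real mixing matrices and no strong $CP$ phase is an example. It is the theory that \cite{rax1} proposes as fundamental.

Let $\phi=(\phi_{1}+i\phi_{2})/\sqrt{2}$ be a local spin zero operator that annihilates a $K^{0}$, such as $\bar{s}\gamma_{5}d$. Its phase is chosen so that $\phi_{1}$ is $CP$ even and $\phi_{2}$ is $CP$ odd. Define the exact propagators $G_{ab}(x,y)=\langle T\phi_{a}(x)\phi_{b}(y)\rangle$. Then
\begin{align}
\langle T\phi\phi^{\dagger}\rangle-\langle T\phi^{\dagger}\phi\rangle&=i(G_{21}-G_{12}),\nonumber\\
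\langle T\phi\phi\rangle-\langle T\phi^{\dagger}\phi^{\dagger}\rangle&=i(G_{21}+G_{12}).
\end{align}
The first line measures $CPT$ violation in mixing and the second $T$ violation.

Consider a $CP$ conserving theory on any spherically symmetric spacetime, in a state invariant under rotations and under $CP$. Write $x=(t,r,\bm{n})$ and $y=(t',r',\bm{n}')$, with unit vectors $\bm{n}$ and $\bm{n}'$. Rotation invariance gives a Legendre expansion
\begin{equation}
G_{12}(x,y)=\sum_{\ell}F_{\ell}(t,r;t',r')\,P_{\ell}(\bm{n}\cdot\bm{n}').
\end{equation}
This is even under the inversion $(\bm{n},\bm{n}')\rightarrow(-\bm{n},-\bm{n}')$. But the inversion is an isometry that reverses orientation, so its product with charge conjugation is a symmetry. That symmetry requires $G_{12}$ to be odd. Hence
\begin{equation}
G_{12}(x,y)=G_{21}(x,y)=0. \label{zero}
\end{equation}

No expansion, quark model or Weisskopf-Wigner approximation enters (\ref{zero}). It holds for all wave packets and includes the full internal dynamics of the kaon. It covers the Schwarzschild metric at any field strength, and also the Robertson-Walker metrics.

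The earth is not exactly spherical, but no term linear in $G_{N}$ can arise from this. At first order in an arbitrary perturbation $\delta g_{\mu\nu}$ of the Minkowski vacuum, $G_{12}$ is determined by a flat space vertex $V^{\mu\nu}(p,p')$. This vertex is symmetric in $\mu\nu$ and covariant under proper Lorentz transformations. The only structure containing the Levi-Civita tensor is $\epsilon^{\mu\nu\rho\sigma}p_{\rho}p'_{\sigma}$, which is antisymmetric. So $V^{\mu\nu}$ is a true tensor, while $CP$ requires a pseudotensor. Therefore $V^{\mu\nu}=0$ and
\begin{equation}
G_{12}=O(\delta g^{2}) \label{lin}
\end{equation}
for any source, rotating or not. The parameter $\kappa$ of \cite{rax1,rax2} is linear in $G_{N}$ and is excluded by (\ref{zero}) and (\ref{lin}) independently.

An exact $CPT$ relation survives even when the CKM phase is present. Let $x$ and $y$ lie at the same radius in a static spherical spacetime. The isometry $j$ that reverses time about $(t+t')/2$ and reflects space in the plane bisecting $\bm{n}$ and $\bm{n}'$ exchanges the two points. It reverses both time and space orientation, so a covariant Lagrangian is invariant under the associated antiunitary strong reflection $\phi(x)\rightarrow\phi^{\dagger}(jx)$ (see \cite{hol} for the curved space $CPT$ theorem). In a ground state sharing this symmetry,
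\begin{equation}
\langle\phi(x)\phi^{\dagger}(y)\rangle=\langle\phi^{\dagger}(jy)\phi(jx)\rangle=\langle\phi^{\dagger}(x)\phi(y)\rangle .
\end{equation}
The $K^{0}$ and $\Kb$ survival amplitudes between points of equal altitude are thus identical.

\section{Curvature couplings in a Kerr spacetime}

To find the first nonzero effect, consider a kaon on a geodesic in any Ricci flat region. We expand $H$ in the Weyl tensor and its covariant derivatives, as in the theory of tides \cite{bdf,hh}. A curvature counts as dimension two and a derivative as dimension one. Nonlocal vacuum polarization of massless fields is outside this expansion, although it is covered by (\ref{zero}) and (\ref{lin}).

Three rules constrain the expansion.

({\it i}) The kaon has no spin, so each $h_{k}$ is invariant under rotations of its rest frame.

({\it ii}) The strong reflection multiplies the $n$th derivative of the Weyl tensor by $(-1)^{n}$ and preserves the kaon momentum. It maps $H$ to $\sigma_{1}H^{T}\sigma_{1}$, which reverses $h_{3}$ only. So $h_{3}$ contains only terms of odd dimension, and $h_{2}$ only terms of even dimension.

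({\it iii}) In a $CP$ conserving theory, the mirror image of the background gives $\sigma_{1}H\sigma_{1}$. So $h_{2}$ and $h_{3}$ are pseudoscalars.

Let $E_{ij}$ and $B_{ij}$ be the electric and magnetic parts of the Weyl tensor in a parallel transported rest frame, and let $Q=E+iB$. Under spatial inversion $E$ is even and $B$ is odd. We write $E\cdot B=E_{ij}B_{ij}$.

In vacuum, the $n$th derivative of the Weyl spinor $\Psi$ equals its totally symmetric part, up to terms nonlinear in the curvature \cite{pen}. This part belongs to the Lorentz representation $(2+n/2,n/2)$, which contains the rest frame spins $2,\ldots,n+2$ once each. Spins $0$ and $1$ are absent. There is thus no scalar or vector linear in the curvature, with any number of derivatives.

At dimension four the invariants are $E\cdot E$, $B\cdot B$ and $E\cdot B$. At dimension five, $Q$ or $Q^{*}$ must be contracted with the spin $2$ part of a first derivative, which is $\dot{Q}$ or $\dot{Q}^{*}$. This gives $E\cdot\dot{E}$, $B\cdot\dot{B}$, $E\cdot\dot{B}$ and $B\cdot\dot{E}$. Cubic terms start at dimension six. The pseudoscalars in this list are spanned by $\mathcal{P}$, $\dot{\mathcal{P}}$ and $\mathcal{Z}$, where
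\begin{align}
\mathcal{P}&=\tfrac{1}{2}\epsilon^{\mu\nu\rho\sigma}R_{\mu\nu\alpha\beta}R_{\rho\sigma}{}^{\alpha\beta}=16\,E\cdot B,\nonumber\\
\mathcal{Z}&=E\cdot\dot{B}-B\cdot\dot{E}.
\end{align}
The quantity $\mathcal{P}$ is the Pontryagin density. The three rules now give
\begin{equation}
h_{2}=c_{1}\mathcal{P},\qquad h_{3}=c_{2}\dot{\mathcal{P}}+c_{3}\mathcal{Z}, \label{class}
\end{equation}
with corrections of dimension six and seven respectively. The constants $c_{k}$ depend on the meson but not on the spacetime. A nonzero $h_{3}$ is what a kaon experiment calls $CPT$ violation. Here it is a property of the background, and the Lagrangian remains $CPT$ invariant.

We next evaluate these terms for the Kerr metric, with mass parameter $M$ and spin parameter $a$, both lengths. In Boyer-Lindquist coordinates set $\zeta=r-ia\cos\theta$ and $\Sigma=|\zeta|^{2}$.

We use the following standard facts \cite{wp,marck}. Contracting the Killing-Yano tensor with the four-velocity gives a rest frame vector $\bm{L}$. It is parallel transported, and $\bm{L}^{2}=\mathcal{K}$ is Carter's constant. The dual tensor gives a second real vector $\bm{X}$. With a suitable choice of signs, $\bm{N}=\bm{X}+i\bm{L}$ obeys $\bm{N}\cdot\bm{N}=\zeta^{2}$, and
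\begin{equation}
Q_{ij}=\frac{M}{\zeta^{3}}(\delta_{ij}-3e_{i}e_{j}),\qquad\bm{e}=\bm{N}/\zeta. \label{Q}
\end{equation}
Since $\bm{e}\cdot\bm{e}=1$, we have $Q\cdot Q=6M^{2}/\zeta^{6}$ and recover the known density
\begin{equation}
\mathcal{P}=48M^{2}\,\mathrm{Im}\,\zeta^{-6}\simeq\frac{288M^{2}a\cos\theta}{r^{7}}, \label{P}
\end{equation}
where the last form holds for $r\gg|a|$.

For $\mathcal{Z}=\mathrm{Im}(Q^{*}\cdot\dot{Q})$, introduce
\begin{equation}
\rho=\bm{e}^{*}\cdot\bm{e}=\frac{r^{2}-a^{2}\cos^{2}\theta+2\mathcal{K}}{\Sigma}.
\end{equation}
Differentiating (\ref{Q}) and using $\bm{e}\cdot\dot{\bm{e}}=0$ gives
\begin{equation}
Q^{*}\cdot\dot{Q}=\frac{M^{2}}{\Sigma^{3}}\left[-3(9\rho^{2}-3)\frac{\dot{\zeta}}{\zeta}+18\rho\,\bm{e}^{*}\cdot\dot{\bm{e}}\right].
\end{equation}
Because $\bm{L}$ is constant, $\dot{\bm{N}}$ is real, so $\bm{N}^{*}\cdot\dot{\bm{N}}=(\zeta\dot{\zeta})^{*}$. Then $\bm{e}^{*}\cdot\dot{\bm{e}}=(\zeta\dot{\zeta})^{*}/\Sigma-\rho\dot{\zeta}/\zeta$, and
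\begin{equation}
\mathcal{Z}=-\frac{9M^{2}}{\Sigma^{3}}\left[(5\rho^{2}-1)\,\mathrm{Im}\frac{\dot{\zeta}}{\zeta}+\frac{2\rho}{\Sigma}\,\mathrm{Im}(\zeta\dot{\zeta})\right]. \label{Z}
\end{equation}

Equations (\ref{class}), (\ref{P}) and (\ref{Z}) apply to every timelike Kerr geodesic. They vanish for $a=0$ and for equatorial orbits. In those cases the reflection in the orbital plane is an isometry fixing the geodesic, so the pseudoscalars of all higher dimensions vanish too.

\section{Neutrino vacuum current}

It remains to show that (\ref{class}) is not zero. The required matrix element is the vacuum axial current $J^{\mu}=\langle\bar{\nu}\gamma^{\mu}\gamma_{5}\nu\rangle$ of a free neutrino of mass $m_{\nu}$. It is the low energy limit of the two-graviton triangle graph responsible for the chiral anomaly \cite{dkz}. We derive it here to fix its normalization.

We assume that $1/m_{\nu}$ is small compared with the curvature radius, the scale on which the curvature varies, and the distance to matter. For $m_{\nu}=0.01$ eV this length is $20\ \mu$m. The current then has a local expansion, in which a term of dimension $d$ carries the factor $m_{\nu}^{3-d}$.

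By section IV there is no term linear in the curvature. A vector needs an odd number of derivatives, so the expansion starts at $d=5$. The product $(2,0)\otimes(5/2,1/2)$ contains the vector representation once, and $(0,2)\otimes(5/2,1/2)$ does not contain it. The only vectors are therefore the gradients of $\Psi_{ABCD}\Psi^{ABCD}$ and of its conjugate. The pseudovector combination gives
\begin{equation}
J^{\mu}=\frac{C}{m_{\nu}^{2}}\nabla^{\mu}\mathcal{P}+O(m_{\nu}^{-4}). \label{ans}
\end{equation}

We obtain $C$ from the divergence, in Euclidean signature. The propagator is $(m_{\nu}-\Dsl)(m_{\nu}^{2}-\Dsl^{2})^{-1}$. The mass in the numerator drops out of the trace by chirality, which leaves
\begin{equation}
J^{\mu}=\int_{0}^{\infty}dt\,e^{-m_{\nu}^{2}t}\,\mathrm{tr}\big[\gamma^{\mu}\gamma_{5}\Dsl e^{t\Dsl^{2}}\big](x,x).
\end{equation}
The divergence acts on both arguments of the kernel. Each gives one more factor $\Dsl$, so
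\begin{equation}
\nabla_{\mu}J^{\mu}=-2\int_{0}^{\infty}dt\,e^{-m_{\nu}^{2}t}\,\frac{\partial k}{\partial t}, \label{div}
\end{equation}
where $k=\mathrm{tr}[\gamma_{5}e^{t\Dsl^{2}}](x,x)$ has the heat kernel expansion
\begin{equation}
k=\frac{1}{16\pi^{2}}\,\mathrm{tr}\,\gamma_{5}\left(b_{2}+t\,b_{3}+\cdots\right).
\end{equation}

Let $\Omega_{\mu\nu}=\frac{1}{4}R_{\mu\nu\alpha\beta}\gamma^{\alpha}\gamma^{\beta}$. We apply Gilkey's coefficients \cite{gil} to each chirality. In a Ricci flat space, omitting multiples of the identity and terms cubic in the curvature, they are
\begin{align}
b_{2}={}&\tfrac{1}{12}\Omega_{\mu\nu}\Omega^{\mu\nu},\nonumber\\
b_{3}={}&\tfrac{1}{45}\nabla_{\lambda}\Omega_{\mu\nu}\nabla^{\lambda}\Omega^{\mu\nu}+\tfrac{1}{180}\nabla^{\nu}\Omega_{\mu\nu}\nabla_{\lambda}\Omega^{\mu\lambda}\nonumber\\
&+\tfrac{1}{30}\Omega_{\mu\nu}\Box\Omega^{\mu\nu}.
\end{align}
The trace of $\gamma_{5}$ with four Dirac matrices gives $\mathrm{tr}\,\gamma_{5}\Omega_{\mu\nu}\Omega^{\mu\nu}=\pm\mathcal{P}/2$. The sign depends on the conventions for orientation and $\gamma_{5}$, and we do not track this overall sign. As a check, $2k|_{t=0}=\pm\mathcal{P}/192\pi^{2}$ is the usual anomaly.

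By the Bianchi identities, $\nabla^{\nu}\Omega_{\mu\nu}=0$ and $\Box\Omega_{\mu\nu}$ is quadratic in the curvature. To second order in the curvature we therefore have
\begin{equation}
\mathrm{tr}\,\gamma_{5}b_{3}=\tfrac{1}{90}\,\Box\,\mathrm{tr}\,\gamma_{5}\Omega_{\mu\nu}\Omega^{\mu\nu}=\pm\tfrac{1}{180}\,\Box\mathcal{P}.
\end{equation}
The quantity $\Box\mathcal{P}$ does not vanish identically at this order, as (\ref{P}) shows. Comparing (\ref{div}) with the divergence of (\ref{ans}) thus fixes $|C|=2/(16\pi^{2}\times180)$:
\begin{equation}
J^{\mu}=\pm\frac{\nabla^{\mu}\mathcal{P}}{1440\,\pi^{2}m_{\nu}^{2}}+O(m_{\nu}^{-4}). \label{J}
\end{equation}
The vacuum vector current vanishes by charge conjugation. Equation (\ref{J}) also holds for a Majorana neutrino, which has the same propagator $\langle\nu\bar{\nu}\rangle$.

\section{Indirect CPT and T violations near a rotating body}

The current (\ref{J}) acts on the quarks through the weak interaction. It varies over macroscopic distances, so only forward matrix elements are needed. In QCD, the forward axial current of a spinless meson vanishes by parity. The vector current of each flavor is fixed exactly by the net number of quarks of that flavor. A coupling common to $d$ and $s$, such as tree level $Z$ exchange, therefore cancels in $K^{0}=d\bar{s}$.

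The coupling that distinguishes the generations comes from the box and penguin graphs familiar from $K\rightarrow\pi\nu\bar{\nu}$ \cite{il,bbl}:
\begin{align}
\mathcal{H}&=\frac{G_{F}^{2}M_{W}^{2}}{2\pi^{2}}\sum_{l,q,q'}C^{l}_{qq'}\,(\bar{q}q')_{V-A}(\bar{\nu}_{l}\nu_{l})_{V-A},\nonumber\\
C^{l}_{qq'}&=V_{cq}^{*}V_{cq'}X^{l}+V_{tq}^{*}V_{tq'}X_{t}. \label{weak}
\end{align}
Here $q,q'$ are down-type quarks, $l=e,\mu,\tau$, and $V-A$ stands for $\gamma^{\mu}(1-\gamma_{5})$. The loop functions are $X_{t}=1.46$, $X^{e,\mu}\simeq1.05\times10^{-3}$ and $X^{\tau}\simeq0.7\times10^{-3}$ \cite{bbl,bgs}.

Equation (\ref{weak}) is usually quoted for $q\neq q'$. With external masses neglected, the graphs depend on the generations only through a matrix $V^{\dagger}fV$, where $f$ is diagonal in the up-type flavors. Subtracting the $u$ quark entry of $f$ changes this matrix by a multiple of the identity. So (\ref{weak}) also gives the diagonal entries, up to a common coupling that cancels as above. The relevant combination is
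\begin{align}
D_{l}&=C^{l}_{ss}-C^{l}_{dd}\nonumber\\
&=(|V_{ts}|^{2}-|V_{td}|^{2})X_{t}+(|V_{cs}|^{2}-|V_{cd}|^{2})X^{l}.
\end{align}
Numerically, $D_{e,\mu}\simeq3.3\times10^{-3}$ and $D_{\tau}\simeq3.0\times10^{-3}$.

Let $U$ be the lepton mixing matrix and $J_{i}^{\mu}$ the current (\ref{J}) for the mass $m_{i}$. The neutrino factor in (\ref{weak}) has the expectation value $-\sum_{i}|U_{li}|^{2}J_{i}^{\mu}$. The quark factor contracts it with the four-velocity, which turns $\nabla^{\mu}\mathcal{P}$ into $\dot{\mathcal{P}}$. The resulting energy shifts of $K^{0}$ and $\Kb$ are real and opposite. They have the form $h_{3}=c_{2}\dot{\mathcal{P}}$ allowed by (\ref{class}), with
\begin{equation}
|c_{2}|=\frac{G_{F}^{2}M_{W}^{2}}{2880\,\pi^{4}}\sum_{l,i}\frac{D_{l}|U_{li}|^{2}}{m_{i}^{2}}. \label{c2}
\end{equation}
All terms in the sum are positive, so no cancellation is possible. Only moduli of mixing elements appear, so the result holds with or without $CP$ phases.

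Inserting (\ref{P}), we obtain for any timelike Kerr geodesic
\begin{align}
|m_{K^{0}}-m_{\Kb}|={}&\frac{G_{F}^{2}M_{W}^{2}}{30\,\pi^{4}}\sum_{l,i}\frac{D_{l}|U_{li}|^{2}}{m_{i}^{2}}\nonumber\\
&\times\left|\frac{d}{d\tau}\,\mathrm{Im}\frac{M^{2}}{(r-ia\cos\theta)^{6}}\right|. \label{main}
\end{align}

This is the leading term for light neutrinos. A neutrino bilinear of dimension $n$ contributes to $c_{1}$ as $m_{\nu}^{n-4}$ and to $c_{2,3}$ as $m_{\nu}^{n-5}$, up to logarithms. Bilinears that flip chirality carry one more factor $m_{\nu}$ in their coupling. Those of dimension four that preserve chirality have an even number of indices, and so have no term of dimension five. Only the current (\ref{J}) gives a pole $1/m_{\nu}^{2}$, and it contributes to $c_{2}$ alone.

The residue in (\ref{c2}) is computed at order $G_{F}^{2}$, omitting corrections to the charm term suppressed by $1/m_{c}^{2}$. In $K\rightarrow\pi\nu\bar{\nu}$ such corrections are about $10\%$ of that term \cite{bgs}, so we quote one significant figure.

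Although (\ref{main}) is a total derivative, it is physical. A strangeness rotation removes it from $h_{3}$ only by giving a time dependent phase to the weak mixing and decay amplitudes. It acts as a coefficient $\Delta a_{\mu}\propto\nabla_{\mu}\mathcal{P}$ of the Standard-Model Extension \cite{kost}, whose magnitude is now predicted.

Define $\mu^{-2}=\sum_{i}m_{i}^{-2}$. Then $|c_{2}|\simeq1\times10^{8}\,(0.01\text{ eV}/\mu)^{2}$ GeV$^{-4}$. We model the earth as a rotating sphere, neglecting oblateness and nearby masses, with $M=4.44$ mm, $a=3.3$ m and $r=6.38\times10^{6}$ m. Then $\mathcal{P}=4.3\times10^{-50}\cos\theta$ m$^{-4}$. For a horizontal north-south beam of speed $v$ and Lorentz factor $\gamma$,
\begin{equation}
|\dot{\mathcal{P}}|=2.0\times10^{-135}\,\gamma v\sin\theta\ \text{GeV}^{5}.
\end{equation}
The $CPT$ violating part of (\ref{eta}) is
\begin{equation}
\left|\frac{h_{3}}{\Delta\lambda}\right|\simeq4\times10^{-113}\,\gamma v\sin\theta\left(\frac{0.01\text{ eV}}{\mu}\right)^{2}. \label{num}
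\end{equation}
As $h_{3}$ is real, its contribution to $\eta$ has the phase $-46.5^{\circ}$ modulo $180^{\circ}$. This is at a right angle to the measured phase $43.5^{\circ}$ of $\varepsilon$.

We have not calculated the hadronic constants $c_{1}$ and $c_{3}$, and can give only dimensional estimates. The first changes strangeness by two units, which suggests $c_{1}\sim\Delta m/m^{4}$. The $T$ violating part of $\eta$ would then be of order $\mathcal{P}/m^{4}\lesssim10^{-111}$, and may exceed (\ref{num}). The second violates parity, which suggests $c_{3}\sim G_{F}/m^{2}$. By (\ref{Z}), it would change (\ref{num}) by a fraction of order $10^{-12}\gamma^{4}$.

\section{Direct CP violation}

The same method applies to the decay amplitudes. A state $\pi^{+}(\bm{k})\pi^{-}(-\bm{k})$ or $\pi^{0}(\bm{k})\pi^{0}(-\bm{k})$ is mapped to itself by $CP$. In a $CP$ conserving theory, the amplitude for $K_{2}\rightarrow2\pi$ must therefore be odd under inversion of the background at fixed $\bm{k}$.

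The parameters $\eta_{+-}$ and $\eta_{00}$ refer to the $S$ wave. Its amplitude is invariant under rotations and is thus a pseudoscalar. Along a Schwarzschild geodesic every pseudoscalar vanishes. Together with (\ref{zero}), this gives
\begin{equation}
\eta_{+-}=\eta_{00}=0,\qquad\varepsilon=\varepsilon'=0
\end{equation}
to all orders of the curvature expansion. In a general Ricci flat region, the first allowed term is proportional to $\mathcal{P}$.

Higher partial waves are not forbidden, because the background is not symmetric under inversion about the kaon. At dimension two there is one allowed amplitude, the $D$ wave $A_{D}B_{ij}\widehat{k}_{i}\widehat{k}_{j}$. Its angular average vanishes, so it does not interfere with the $S$ wave in a total rate. Its mean square is $\frac{2}{15}|A_{D}|^{2}B\cdot B$, and (\ref{Q}) with $a=0$ gives
\begin{equation}
B\cdot B=\frac{18M^{2}\mathcal{K}(r^{2}+\mathcal{K})}{r^{10}}.
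\end{equation}
For a horizontal beam, $\mathcal{K}=\gamma^{2}v^{2}r^{2}$. If $m^{2}A_{D}$ is of the order of the $K_{S}$ amplitude, the rate on earth is about $10^{-107}\gamma^{4}v^{2}\Gamma_{S}$. The observed $K_{L}\rightarrow2\pi$ rate is $5\times10^{-6}\,\Gamma_{S}$.

\section{Conclusion and perspectives}

The metric of the earth cannot replace the CKM phase. The zitterbewegung equation falls short by fourteen orders of magnitude even at resonance, and covariant field theory removes the first order effect entirely. With metric gravity, an experiment on the moon or in orbit will find the same $\varepsilon$ as one on earth.

The two metrics left open in \cite{rax1} behave differently. A Robertson-Walker metric induces no violation in the mixing of a $CP$ conserving theory. A Kerr metric does induce one. At large distance it scales as $M^{2}a/r^{8}$, rather than as the surface gravity $M/r^{2}$.

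The calculation extends directly to $B_{d}$ and $B_{s}$ mesons. There $D_{l}$ is replaced by $C^{l}_{bb}-C^{l}_{qq}\simeq X_{t}$, so the mass difference (\ref{main}) is about $500$ times larger. The hadronic constants $c_{1}$, $c_{3}$ and $A_{D}$ remain to be computed. A massless lightest neutrino is also outside (\ref{main}), since its vacuum current is nonlocal, although (\ref{zero}) and (\ref{lin}) still apply.

In summary: ({\it i}) a Schwarzschild field induces no $CP$ violation in kaon mixing or in the $S$ wave decays, ({\it ii}) the leading local violation in mixing is quadratic in the curvature and is given by (\ref{class}), and ({\it iii}) a rotating body produces the $CPT$ violating, $T$ conserving splitting (\ref{main}), which is nonzero but far below experimental reach.

\end{document}
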